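\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainclaim}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The SMP without Interior Points]{The Strong Mankiewicz Property for Convex Sets without Interior Points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A convex set has the strong Mankiewicz property (SMP) if every isometry from it onto a convex subset of a normed space is affine. Wang, Luo and Tang proved that convex bodies have the SMP. We show that the set need not contain a ball: it is enough that it absorb certain unions of infinite dyadic trees lying in the faces of the unit ball. In particular, every convex subset of a space with the Radon--Nikod\'ym property has the SMP. We also prove that all convex subsets of $C(\Omega)$ have the SMP exactly when $\Omega$ is scattered, and that a Banach space is superreflexive exactly when the SMP holds for all convex sets in all spaces finitely representable in it.
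\end{abstract}

\maketitle

\section{Introduction}

By the Mazur--Ulam theorem, an isometry of one real normed space onto another is affine. Mankiewicz \cite{Mankiewicz} proved the same for an isometry between two convex bodies, that is, convex sets with interior points.

Following Mori and Ozawa \cite{MO}, we say that a convex set in a normed space has the \emph{strong Mankiewicz property} (SMP) if each isometry from it onto a convex subset of any normed space is affine. They proved the SMP for convex bodies in Banach spaces whose unit ball has sufficiently many extreme points; see Basso and Miesch \cite{BM} for a related theorem on geodesic bicombings. The question whether all convex bodies have the SMP was recently answered in the affirmative by Wang, Luo and Tang \cite{WLT}.

Much less is known about sets without interior points. Every convex subset of a strictly convex space has the SMP, since segments are then the only geodesics \cite[Lemma~6.1]{BFGM}. On the other hand, Schechtman observed that taking inverse functions is a non-affine isometry of a convex set of increasing functions in $L_1[0,1]$; see \cite{Sc} and \cite[Example~5]{MO}. So the interior hypothesis cannot simply be deleted. Our aim is to replace it by a much weaker one, which in many spaces is no restriction at all.

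Scalars are real throughout. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of a normed space $X$. By a \emph{face} of $B_X$ we mean a set
\[
  F_\xi=\{v\in S_X:\xi(v)=1\},\qquad \xi\in S_{X^*}.
\]
A nonempty set $T\subset X$ is \emph{$\delta$-splitting} if each $v\in T$ can be written as
\[
  v=\tfrac12(v_0+v_1),\qquad v_0,v_1\in T,\qquad \norm{v_0-v}\geq\delta ,
\]
and it is \emph{splitting} if this holds for some $\delta>0$. Thus a $\delta$-splitting set is a union of infinite dyadic $\delta$-trees. A convex set $K$ \emph{absorbs} $T$ if $K$ contains a translate of $\varepsilon\,\overline{\conv}(T\cup-T)$ for some $\varepsilon>0$.

\begin{mainclaim}
Let $X$ and $Y$ be normed spaces and let $K\subset X$ be a nonempty convex set. Suppose that $K$ absorbs every splitting subset of $\spn(K-K)$ that is contained in a face of $B_X$. Then every isometry $f$ from $K$ onto a convex set $C\subset Y$ is affine. More precisely, there is a unique linear isometry $A$ from $\spn(K-K)$ onto $\spn(C-C)$ such that
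\[
  f(y)-f(x)=A(y-x)\qquad(x,y\in K).
\]
In particular, if $X$ has the Radon--Nikod\'ym property, then every convex subset of $X$ has the SMP.
\end{mainclaim}

A convex body absorbs all bounded sets, and a strictly convex space has no splitting set in its sphere. Hence the theorem contains both positive results quoted above. Its last assertion covers all reflexive spaces and all separable duals, under any equivalent norm.

We then determine exactly when the interior hypothesis can be dropped in three settings. All convex subsets of $C(\Omega)$ have the SMP if and only if $\Omega$ is scattered, and all convex subsets of $L_1(\mu)$ have it if and only if $\mu$ is purely atomic (Corollary~\ref{cor:classical}). A Banach space $X$ is superreflexive if and only if all convex sets in all spaces finitely representable in $X$ have the SMP, and this is also equivalent to a Hyers--Ulam stability property of the convex subsets of $B_X$ (Theorem~\ref{thm:super}).

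The proof runs as follows. The isometry $f$ gives $K$ a second family of homotheties. If the two families differ, their compositions produce a splitting set in a face. This step is in the spirit of the passage from diamond graphs and thick families of geodesics to trees and martingales, due to Johnson and Schechtman \cite{JS} and Ostrovskii \cite{Os}. The splitting set defines a stronger norm on a subspace, and absorption says that $K$ contains balls of this norm. We show that both families of homotheties contract the new norm on such balls. A lemma of Capraro and Fritz \cite{CF} then allows us to apply the theorem of \cite{WLT} to the new norm. Our counterexamples combine Schechtman's map with the sequences of Brunel and Sucheston \cite{BS}, which were used for metric embeddings by Ostrovskii and Randrianantoanina \cite{OR}.

\section{Preliminaries}

We begin with the results that we quote. The first one is used only in Proposition~\ref{prop:local}.

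\begin{theorem}[{Wang--Luo--Tang \cite{WLT}}]\label{thm:WLT}
For every normed space $V$, complete or not, the ball $B_V$ has the SMP.
\end{theorem}

\begin{lemma}[{Capraro--Fritz \cite[Lemma~8]{CF}}]\label{lem:CF}
Let $D$ be a convex subset of a vector space $W$, and let $d$ be a metric on $D$ such that
\[
  d\bigl((1-t)c+tu,\,(1-t)c+tu'\bigr)\leq t\,d(u,u')
\]
for all $c,u,u'\in D$ and $t\in[0,1]$. Then $d$ is induced by a norm on $W$.
\end{lemma}

\begin{definition}\label{def:ESA}
A linearly independent sequence $(e_i)$ in a normed space is \emph{equal signs additive} (ESA) if
\[
  \Bigl\|\sum_i a_ie_i\Bigr\|
  =\Bigl\|\sum_{i<k}a_ie_i+(a_k+a_{k+1})e_k+\sum_{i>k+1}a_ie_i\Bigr\|
\]
whenever $(a_i)$ is finitely supported and $a_ka_{k+1}\geq0$.
\end{definition}

Taking $a_k=0$ shows that zero coefficients may be inserted or deleted without changing the norm. In particular all the $e_i$ have the same norm, which we normalize to be $1$.

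\begin{theorem}[{Brunel--Sucheston \cite{BS}; see \cite[Section~2.1]{OR}}]\label{thm:BS}
For every nonreflexive Banach space $X$ there is a Banach space with an ESA basis that is finitely representable in $X$.
\end{theorem}

Recall that $X$ is superreflexive if every Banach space finitely representable in $X$ is reflexive. Finite representability is transitive, so Theorem~\ref{thm:BS} holds for every non-superreflexive $X$.

\begin{remark}\label{rem:RNP}
A Banach space has the Radon--Nikod\'ym property if and only if all its nonempty bounded subsets are dentable \cite[Chapter~V]{DU}. A splitting set is not dentable, so such a space contains no bounded splitting set. The absence of bounded splitting sets is strictly weaker than the Radon--Nikod\'ym property \cite{BR}.
\end{remark}

Let $f:K\to C$ be a surjective isometry between convex subsets of normed spaces $X$ and $Y$. For $c\in K$ and $t\in[0,1]$, define maps of $K$ into itself by
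\[
  \sigma_{c,t}(u)=(1-t)c+tu,\qquad
  \tau_{c,t}(u)=f^{-1}\bigl((1-t)f(c)+tf(u)\bigr).
\]
Both multiply all distances by $t$ and are jointly continuous in $(c,t,u)$. Moreover $\tau_{c,t}(u)=\tau_{u,1-t}(c)$, and the triangle inequality in $Y$ gives
\begin{equation}\label{eq:convex}
  \norm{\tau_{c,t}(u)-z}\leq(1-t)\norm{c-z}+t\norm{u-z}\qquad(z\in K).
\end{equation}
A map $S:K\to K$ is called a \emph{similarity} if it multiplies all distances by the same positive number, its \emph{ratio}. Similarities are not assumed to be affine or surjective, and they are closed under composition.

\section{Main results}

Until the proof of the Main Theorem is complete, $f:K\to C$ is a surjective isometry between convex sets. We fix distinct points $x,y\in K$ and a functional $\xi\in S_{X^*}$ with $\xi(y-x)=\norm{y-x}$. Put
\[
  m=\frac{x+y}2,\qquad m'=f^{-1}\Bigl(\frac{f(x)+f(y)}2\Bigr),\qquad
  \delta=\frac{\norm{m-m'}}{\norm{y-x}}.
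\]
For a similarity $S$ of $K$, let $v(S)=(Sy-Sx)/\norm{Sy-Sx}$, and define
\begin{equation}\label{eq:T}
  T=\{v(S):S\text{ is a similarity of }K\}\cap F_\xi .
\end{equation}
Then $T\subset\spn(K-K)$, and $T$ contains $(y-x)/\norm{y-x}$.

\begin{proposition}\label{prop:split}
If $\delta>0$, then $T$ is $\delta$-splitting.
\end{proposition}

\begin{proof}
Let $v(S)\in T$, where $S$ has ratio $\rho$, and put $\kappa=2/(\rho\norm{y-x})$. The map $\sigma_{x,1/2}$ sends $(x,y)$ to $(x,m)$, and $\sigma_{y,1/2}$ sends $(x,y)$ to $(m,y)$. The maps $\tau_{x,1/2}$ and $\tau_{y,1/2}$ do the same with $m'$ in place of $m$. Hence
\begin{align*}
  v_0&:=v(S\sigma_{x,1/2})=\kappa(Sm-Sx), &
  v_1&:=v(S\sigma_{y,1/2})=\kappa(Sy-Sm),\\
  v_0'&:=v(S\tau_{x,1/2})=\kappa(Sm'-Sx), &
  v_1'&:=v(S\tau_{y,1/2})=\kappa(Sy-Sm').
\end{align*}
These are unit vectors, and
\[
  v(S)=\tfrac12(v_0+v_1)=\tfrac12(v_0'+v_1').
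\]
Since $\xi(v(S))=1$, all four lie in $F_\xi$, and therefore in $T$. Finally,
\[
  \norm{v_0-v_0'}=\kappa\rho\norm{m-m'}=2\delta,
\]
so one of $v_0$ and $v_0'$ is at distance at least $\delta$ from $v(S)$.
\end{proof}

Let $P$ be the closed convex cone in $X$ generated by $T$. Since $T\subset F_\xi$,
\begin{equation}\label{eq:cone}
  \xi(\alpha)=\norm{\alpha}\quad\text{and}\quad
  \alpha\in\norm{\alpha}\,\overline{\conv}\,T\qquad(\alpha\in P).
\end{equation}
In particular, the norm is additive on $P$. On the linear space $V=P-P$ define
\[
  \norm{v}_P=\inf\bigl\{\norm{\alpha}+\norm{\beta}:v=\alpha-\beta,\ \alpha,\beta\in P\bigr\}.
\]
This is a norm on $V$. It dominates $\norm{\cdot}$ and agrees with it on $P$.

The next lemma is a dual counterpart of the parallelogram argument in \cite[Section~4]{BM}.

\begin{lemma}\label{lem:bracket}
Let $c,w,z_+,z_-\in K$, and suppose that $z_+-c$, $z_+-w$, $c-z_-$ and $w-z_-$ all belong to $P$. Then
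\[
  \xi(\tau_{c,t}(w))=(1-t)\xi(c)+t\xi(w)\qquad(0\leq t\leq1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:convex} and \eqref{eq:cone},
\[
  \xi\bigl(z_+-\tau_{c,t}(w)\bigr)\leq\norm{z_+-\tau_{c,t}(w)}
  \leq(1-t)\xi(z_+-c)+t\xi(z_+-w).
\]
Thus $\xi(\tau_{c,t}(w))\geq(1-t)\xi(c)+t\xi(w)$. The same estimate for $\xi(\tau_{c,t}(w)-z_-)$ gives the opposite inequality.
\end{proof}

For $q\in K$ and $R>0$, write
\[
  N_R(q)=\{q+v:v\in V,\ \norm{v}_P\leq R\}.
\]

\begin{lemma}\label{lem:monotone}
Suppose that $N_{7r}(q)\subset K$. Let $c,u\in N_r(q)$, let $0<t\leq1$, and let $\alpha\in P$ satisfy $\norm{\alpha}\leq3r$. Then
\[
  \tau_{c,t}(u+\alpha)-\tau_{c,t}(u)\in P.
\]
\end{lemma}

\begin{proof}
We omit $q$ from the notation. Let $w\in N_{4r}$. Since $\norm{w-c}_P\leq5r$, we can write $w-c=\beta_1-\beta_2$ with $\beta_1,\beta_2\in P$ and $\norm{\beta_1}+\norm{\beta_2}\leq6r$. The points
\[
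  z_+=c+\beta_1=w+\beta_2,\qquad z_-=c-\beta_2=w-\beta_1
\]
lie in $N_{7r}\subset K$, so Lemma~\ref{lem:bracket} applies to $c,w,z_+,z_-$. It also applies to their images under any map $H=\sigma_{a,s}$ with $a\in K$ and $0<s\leq1$, because $H$ multiplies differences by $s$. Therefore
\begin{equation}\label{eq:xi}
  \xi\bigl(\tau_{Hc,t}(Hw)\bigr)=(1-t)\xi(Hc)+t\xi(Hw)\qquad(w\in N_{4r}).
\end{equation}

We claim that if $w,w+\gamma\in N_{4r}$ and $\gamma$ is a positive multiple of an element of $T$, then
\begin{equation}\label{eq:step}
  \tau_{c,t}(w+\gamma)-\tau_{c,t}(w)\in P.
\end{equation}
Write $\gamma=s(Sy-Sx)$, where $s>0$ and $v(S)\in T$. For $n\geq1$ put
\[
  \lambda=\frac{s}{n+s},\qquad H(z)=(1-\lambda)z+\lambda Sx,\qquad
  w_i=w+\frac in\gamma\quad(0\leq i\leq n).
\]
Each $w_i$ lies in $N_{4r}$, and the choice of $\lambda$ gives
\[
  Hw_{i+1}-Hw_i=\lambda(Sy-Sx)\in P.
\]
Consequently $\sigma_{w_i,\lambda}$ sends $Sx$ to $Hw_i$ and $Sy$ to $Hw_{i+1}$. For $0\leq i<n$, the similarity
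\[
  S_i=\tau_{Hc,t}\circ\sigma_{w_i,\lambda}\circ S
\]
thus satisfies $S_ix=\tau_{Hc,t}(Hw_i)$ and $S_iy=\tau_{Hc,t}(Hw_{i+1})$. By \eqref{eq:xi},
\[
  \xi(S_iy-S_ix)=t\,\xi(Hw_{i+1}-Hw_i)=t\norm{Hw_{i+1}-Hw_i}=\norm{S_iy-S_ix}.
\]
Hence $v(S_i)\in T$, and so $S_iy-S_ix\in P$. Summing over $i$, we obtain
\[
  \tau_{Hc,t}\bigl(H(w+\gamma)\bigr)-\tau_{Hc,t}(Hw)\in P.
\]
As $n\to\infty$, $H$ tends pointwise to the identity. Since $P$ is closed, \eqref{eq:step} follows.

Now suppose that $\alpha=\gamma_1+\dots+\gamma_k$, where each $\gamma_j$ is a positive multiple of an element of $T$. The norm is additive on $P$, so all the points $u+\gamma_1+\dots+\gamma_j$ lie in $N_{4r}$. Adding $k$ instances of \eqref{eq:step} proves the lemma for this $\alpha$. By \eqref{eq:cone}, an arbitrary nonzero $\alpha\in P$ is a limit in $X$ of such sums having the same norm as $\alpha$. The general case follows by continuity.
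\end{proof}

\begin{proposition}\label{prop:local}
If $N_{7r}(q)\subset K$, then $f$ is affine on $N_r(q)$.
\end{proposition}

\begin{proof}
Put $N=N_r(q)$, and let $c,u,u'\in N$ and $0<t\leq1$. Write $u'-u=\alpha-\beta$ with $\alpha,\beta\in P$ and $\norm{\alpha}+\norm{\beta}\leq3r$. Since $u+\alpha=u'+\beta$,
\[
  \tau_{c,t}(u')-\tau_{c,t}(u)
  =\bigl[\tau_{c,t}(u+\alpha)-\tau_{c,t}(u)\bigr]
  -\bigl[\tau_{c,t}(u'+\beta)-\tau_{c,t}(u')\bigr].
\]
By Lemma~\ref{lem:monotone}, both brackets belong to $P$. Their norms are $t\norm{\alpha}$ and $t\norm{\beta}$. As $\norm{u'-u}_P\leq2r$, the decompositions under consideration suffice to compute $\norm{u'-u}_P$. Taking the infimum gives
\begin{equation}\label{eq:contract}
  \norm{\tau_{c,t}(u')-\tau_{c,t}(u)}_P\leq t\norm{u'-u}_P .
\end{equation}
This is trivially true for $t=0$ as well. Using $\tau_{c,t}(q)=\tau_{q,1-t}(c)$ and $q=\tau_{q,1-t}(q)$, we deduce that
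\begin{align*}
  \norm{\tau_{c,t}(u)-q}_P
  &\leq\norm{\tau_{c,t}(u)-\tau_{c,t}(q)}_P+\norm{\tau_{q,1-t}(c)-\tau_{q,1-t}(q)}_P\\
  &\leq t\norm{u-q}_P+(1-t)\norm{c-q}_P\leq r.
\end{align*}
Thus $\tau_{c,t}(u)\in N$, which means that $f(N)$ is convex.

Define a metric on $f(N)$ by $d(f(u),f(u'))=\norm{u-u'}_P$. Inequality \eqref{eq:contract} is exactly the hypothesis of Lemma~\ref{lem:CF}, so $d$ is induced by some norm on the vector space $Y$. For this norm, the map $v\mapsto f(q+rv)/r$ is an isometry from the closed unit ball of $(V,\norm{\cdot}_P)$ onto a convex set. It is affine by Theorem~\ref{thm:WLT}.
\end{proof}

\begin{mainclaim}
Let $X$ and $Y$ be normed spaces and let $K\subset X$ be a nonempty convex set. Suppose that $K$ absorbs every splitting subset of $\spn(K-K)$ that is contained in a face of $B_X$. Then every isometry $f$ from $K$ onto a convex set $C\subset Y$ is affine. More precisely, there is a unique linear isometry $A$ from $\spn(K-K)$ onto $\spn(C-C)$ such that
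\[
  f(y)-f(x)=A(y-x)\qquad(x,y\in K).
\]
In particular, if $X$ has the Radon--Nikod\'ym property, then every convex subset of $X$ has the SMP.
\end{mainclaim}

\begin{proof}
Suppose that $f$ is not affine. Being continuous, it fails to preserve some midpoint, so we may choose $x,y$ above with $\delta>0$. By Proposition~\ref{prop:split}, the set $T$ in \eqref{eq:T} is a splitting subset of $\spn(K-K)\cap F_\xi$. Hence there are $p\in K$ and $\varepsilon>0$ with
\[
  p+\varepsilon\,\overline{\conv}(T\cup-T)\subset K.
\]
By \eqref{eq:cone}, it follows that $p+v\in K$ whenever $v\in V$ and $\norm{v}_P<\varepsilon$.

Fix $0<\lambda<1$ and consider the segment
\[
  I_\lambda=(1-\lambda)[x,y]+\lambda p .
\]
Put $r=\lambda\varepsilon/8$. For each $q\in I_\lambda$, convexity of $K$ gives $N_{7r}(q)\subset K$, so $f$ is affine on $N_r(q)$ by Proposition~\ref{prop:local}. Since $y-x\in V$, the set $N_r(q)$ contains a neighbourhood of $q$ in $I_\lambda$. Thus $f$ is locally affine on $I_\lambda$, and hence affine on $I_\lambda$. Letting $\lambda\to0$ gives $f(m)=(f(x)+f(y))/2$. This contradicts $\delta>0$.

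Therefore $f$ is affine, and it has a unique affine extension to the affine hull of $K$. Let $A$ be the linear part of this extension. Every element of $\spn(K-K)$ has the form $s(b-a)$ with $s\geq0$ and $a,b\in K$, and similarly for $C$. Hence $A$ is isometric and maps onto $\spn(C-C)$.

If $X$ has the Radon--Nikod\'ym property, the hypothesis on $K$ is vacuous by Remark~\ref{rem:RNP}.
\end{proof}

\begin{remark}
The theorem also applies when $K$ has empty interior and $S_X$ does contain splitting sets. For example, let $X=G\oplus_pZ$ with $1<p<\infty$, where $G$ is any normed space and $Z$ is strictly convex. Let $K=K_1\times K_2$, where $K_1\subset G$ is a convex body and $K_2\subset Z$ is any nonempty convex set. By strict convexity of $\ell_p^2$ and of $Z$, each face of $B_X$ lies in a set $B_G\times\{z\}$. If the face meets $\spn(K-K)$, then $z$ is a multiple of a vector in $K_2-K_2$, so $K$ absorbs $B_G\times\{z\}$. Hence $K$ has the SMP.
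\end{remark}

Brodski\u{\i} and Milman \cite{BrM} proved the conclusion of the next corollary for weakly compact convex sets with normal structure. Here normal structure is not needed.

\begin{corollary}
Let $K$ be a nonempty weakly compact convex subset of a Banach space with the Radon--Nikod\'ym property, for instance a bounded closed convex subset of a reflexive space. Then the surjective isometries of $K$ have a common fixed point.
\end{corollary}

\begin{proof}
They are affine by the Main Theorem, and hence weakly continuous. By the Ryll-Nardzewski theorem \cite{RN}, a group of affine isometries of a nonempty weakly compact convex set has a common fixed point.
\end{proof}

The faces of $B_{c_0}$ contain splitting sets, so $c_0$ requires a different argument. Recall that a \emph{boundary} of a Banach space $X$ is a set of functionals in $S_{X^*}$ such that each $v\in X$ satisfies $\xi(v)=\norm{v}$ for some member $\xi$ of the set.

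\begin{theorem}\label{thm:boundary}
Let $X$ be a Banach space each of whose nonzero separable closed subspaces has a countable boundary. Then every convex subset of $X$ has the SMP.
\end{theorem}

\begin{proof}
Let $f:K\to C\subset Y$ be a surjective isometry between convex sets. Any two points of $K$ lie in a smallest subset that is stable under $(c,u)\mapsto\sigma_{c,t}(u)$ and $(c,u)\mapsto\tau_{c,t}(u)$ for all $t\in[0,1]$. This subset is separable and convex, and its image is convex. We may therefore assume that $K$ is separable and has more than one point. After a translation and a passage to a subspace, we may also assume that $0\in K$ and that $\spn(K-K)$ is dense in $X$.

Let $\{\xi_n\}$ be a countable boundary of $X$. The closed cones
\[
  P_n=\{v\in X:\xi_n(v)=\norm{v}\}
\]
cover $X$. By Baire's theorem, the union of their interiors is dense. Hence those $\xi_n$ for which $P_n$ has interior points separate the points of $X$. It suffices to prove that $\xi_n\circ f^{-1}$ is affine for each such $n$.

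Since $\spn(K-K)$ is dense, there are $a,b\in K$ with $b-a$ in the interior of $P_n$. The set
\[
  D=\{q\in K:q\pm\lambda(b-a)\in K\text{ for some }\lambda>0\}
\]
is convex. It is dense in $K$, because it contains $(1-s)u+s(a+b)/2$ for all $u\in K$ and $0<s\leq1$.

Let $q\in D$ and $q_\pm=q\pm\lambda(b-a)\in K$. Choose $\phi\in S_{Y^*}$ with $\phi(f(q_+)-f(q_-))=\norm{q_+-q_-}$. If $z\in K$ is close enough to $q$, then $z-q_-$ and $q_+-z$ belong to $P_n$, so
\[
  \norm{z-q_-}+\norm{q_+-z}=\norm{q_+-q_-}.
\]
The inequalities $\phi(f(z)-f(q_-))\leq\norm{z-q_-}$ and $\phi(f(q_+)-f(z))\leq\norm{q_+-z}$ thus add up to an equality. Consequently
\[
  \phi\bigl(f(z)-f(q_-)\bigr)=\norm{z-q_-}=\xi_n(z-q_-).
\]
This shows that $\xi_n\circ f^{-1}$ agrees, on a neighbourhood of $f(q)$ in $C$, with a continuous affine function $\ell_q:C\to\R$.

Two affine functions on $C$ that agree on a nonempty relatively open subset agree everywhere. Hence $q\mapsto\ell_q$ is locally constant on the connected set $D$, so it has a constant value $\ell$. Then $\xi_n\circ f^{-1}=\ell$ on the dense set $f(D)$, and therefore on $C$.
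\end{proof}

We turn to counterexamples. Let $(e_i)$ be an ESA basis of a Banach space $E$, and let $\Sigma$ be the space of step functions on $[0,1]$, identified when equal almost everywhere. Given $w\in\Sigma$, choose $0=t_0\leq\dots\leq t_n=1$ so that $w$ does not change sign on any interval $(t_{i-1},t_i)$, and put
\[
  \norm{w}_\Sigma=\Bigl\|\sum_{i=1}^n\Bigl(\int_{t_{i-1}}^{t_i}w\Bigr)e_i\Bigr\|_E .
\]
By Definition~\ref{def:ESA}, inserting a further point $t_i$ does not change this value, so it is independent of the partition. Passing to a common partition shows that $\norm{\cdot}_\Sigma$ is a norm and that each finite-dimensional subspace of $\Sigma$ is isometric to a subspace of $E$. Also $\norm{w}_\Sigma\leq\norm{w}_{L_1}$.

Let $M\subset\Sigma$ be the convex set of nondecreasing step functions with values in $[0,1]$. For $u\in M$, define the generalized inverse $u^*\in M$ by letting $u^*(s)$ be the Lebesgue measure of $\{t:u(t)\leq s\}$. The case $E=\ell_1$ of the next statement is Schechtman's example.

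\begin{proposition}\label{prop:example}
For every ESA basis, $u\mapsto u^*$ is an isometry of $(M,\norm{\cdot}_\Sigma)$ onto itself, and
\begin{equation}\label{eq:defect}
  \norm{(\tfrac12)^*-\tfrac12(0^*+1^*)}_\Sigma=\tfrac14\norm{e_1-e_2}_E>0 .
\end{equation}
In particular, $M$ fails the SMP.
\end{proposition}

\begin{proof}
For $u\in M$, let $R_u=\{(t,s)\in[0,1]^2:s<u(t)\}$. Up to a null set, the complement of $R_u$ in the square is $\{(t,s):t<u^*(s)\}$. Hence $u^{**}=u$, and the map is a bijection of $M$.

Let $u,v\in M$. Complete their graphs by vertical segments to monotone paths from $(0,0)$ to $(1,1)$. Both paths follow the edges of one finite rectangular grid. List the grid vertices common to them in increasing order as $(t_0,s_0),\dots,(t_n,s_n)$, and put
\[
  Q_i=[t_{i-1},t_i]\times[s_{i-1},s_i].
\]
Both paths cross $Q_i$ from its lower left corner to its upper right corner. Between these corners they either coincide or do not meet. Hence, up to null sets, one of $R_u\cap Q_i$ and $R_v\cap Q_i$ contains the other. It follows that $u-v$ does not change sign on $(t_{i-1},t_i)$, and that $u^*-v^*$ does not change sign on $(s_{i-1},s_i)$. By Fubini's theorem,
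\[
  \int_{t_{i-1}}^{t_i}(u-v)
  =\operatorname{area}(R_u\cap Q_i)-\operatorname{area}(R_v\cap Q_i)
  =-\int_{s_{i-1}}^{s_i}(u^*-v^*).
\]
Therefore $\norm{u-v}_\Sigma=\norm{u^*-v^*}_\Sigma$.

Finally, $0^*=1$ and $1^*=0$, while $(\frac12)^*$ is the indicator function of $[\frac12,1]$. This gives \eqref{eq:defect}.
\end{proof}

\begin{corollary}\label{cor:classical}
Let $\Omega$ be a compact Hausdorff space and $\mu$ a $\sigma$-finite measure.
\begin{enumerate}
\item Every convex subset of $C(\Omega)$ has the SMP if and only if $\Omega$ is scattered. In particular, every convex subset of $c_0$ has the SMP.
\item Every convex subset of $L_1(\mu)$ has the SMP if and only if $\mu$ is purely atomic.
\end{enumerate}
\end{corollary}

\begin{proof}
We use the facts that $\Omega$ is scattered if and only if it admits no continuous map onto $[0,1]$, and that metrizable continuous images of scattered compact spaces are countable \cite{PS}.

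Suppose that $\Omega$ is scattered. A separable subspace of $C(\Omega)$ embeds isometrically in $C(\Omega')$ for some metrizable continuous image $\Omega'$ of $\Omega$. The point evaluations on $\Omega'$ and their negatives yield a countable boundary, so Theorem~\ref{thm:boundary} applies. If $\mu$ is purely atomic, then $L_1(\mu)$ is isometric to a subspace of $\ell_1$ and has the Radon--Nikod\'ym property, so the Main Theorem applies.

If $\Omega$ is not scattered, then $C(\Omega)$ contains $C[0,1]$ isometrically, and hence contains $L_1[0,1]$ isometrically by the Banach--Mazur theorem. If $\mu$ is not purely atomic, then $L_1(\mu)$ also contains $L_1[0,1]$ isometrically. In both cases we conclude by Proposition~\ref{prop:example} with $E=\ell_1$.
\end{proof}

The next theorem shows that, among conditions preserved by finite representability, the Main Theorem already gives the largest possible class of spaces.

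\begin{theorem}\label{thm:super}
For a Banach space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is superreflexive.
\item Every convex subset of every Banach space finitely representable in $X$ has the SMP.
\item For each $\varepsilon>0$ there is $\eta>0$ with the following property. Let $K\subset B_X$ be convex, let $C$ be a convex subset of a normed space, and let $f:K\to C$ satisfy
\[
  \bigl|\,\norm{f(x)-f(y)}-\norm{x-y}\,\bigr|\leq\eta,\qquad \dist(c,f(K))\leq\eta
\]
for all $x,y\in K$ and $c\in C$. Then
\[
  \norm{f\Bigl(\frac{x+y}2\Bigr)-\frac{f(x)+f(y)}2}\leq\varepsilon\qquad(x,y\in K).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Reflexive spaces have the Radon--Nikod\'ym property, so (1) implies (2) by the Main Theorem.

Assume (2), and suppose that (3) fails for some $\varepsilon>0$. For each $n$, choose a map $f_n:K_n\to C_n\subset Y_n$ satisfying the hypotheses with $\eta=1/n$, and points $x_n,y_n\in K_n$ violating the conclusion. Translate $C_n$ so that $f_n(x_n)=0$. The sets $C_n$ are then uniformly bounded. Let $\mathcal U$ be a free ultrafilter on $\N$. The ultraproducts
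\[
  K=(K_n)_{\mathcal U}\subset X_{\mathcal U},\qquad
  C=(C_n)_{\mathcal U}\subset(Y_n)_{\mathcal U}
\]
are convex, and $[z_n]\mapsto[f_n(z_n)]$ is a well-defined isometry of $K$ onto $C$. It does not preserve the midpoint of $[x_n]$ and $[y_n]$. Since $X_{\mathcal U}$ is finitely representable in $X$, this contradicts (2). Hence (2) implies (3).

Finally, suppose that $X$ is not superreflexive. By Theorem~\ref{thm:BS}, some space $E$ with an ESA basis is finitely representable in $X$. Form $\Sigma$ and $M$ from this basis. For $n\geq2$, let $\Sigma_n$ consist of the step functions that are constant on each interval $(\frac{i-1}n,\frac in)$, and put $M_n=M\cap\Sigma_n$. As $\Sigma_n$ is isometric to a finite-dimensional subspace of $E$, there is a linear map $A_n:\Sigma_n\to X$ with
\[
  (1-\tfrac1n)\norm{w}_\Sigma\leq\norm{A_nw}\leq\norm{w}_\Sigma\qquad(w\in\Sigma_n).
\]
Then $K_n=A_n(M_n)$ is a convex subset of $B_X$. Define $f_n:K_n\to M$ by $f_n(A_nu)=u^*$.

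The set $M$ has diameter at most $1$. By Proposition~\ref{prop:example}, $f_n$ therefore changes distances by at most $1/n$. Replacing a function $u\in M$ by its averages over the $n$ intervals gives an element of $M_n$ within $1/n$ of $u$ in $L_1$, and hence in $\Sigma$. So every point of $M$ is within $1/n$ of $f_n(K_n)$, again by Proposition~\ref{prop:example}. However, by \eqref{eq:defect}, the midpoint defect of $f_n$ at the points $0$ and $A_n1$ equals $\frac14\norm{e_1-e_2}_E$ for every $n$. Thus (3) fails, and so (3) implies (1).
\end{proof}

\begin{remark}
In the last assertion of the Main Theorem, the Radon--Nikod\'ym property cannot be replaced by the absence of copies of $\ell_1$. Indeed, the James norm
\[
  \Bigl\|\sum_i a_ie_i\Bigr\|=\sup\Bigl(\sum_j\Bigl(\sum_{i\in I_j}a_i\Bigr)^2\Bigr)^{1/2},
\]
where the supremum is over partitions of $\N$ into intervals $I_j$, is ESA. The corresponding completion of $\Sigma$ is the James function space, which contains no copy of $\ell_1$ \cite{LS}. By Proposition~\ref{prop:example}, it contains a convex set failing the SMP.
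\end{remark}

\begin{remark}
We have not obtained a characterization of all convex sets with the SMP, or of all Banach spaces whose convex subsets all have it. Absorption is sufficient but not necessary. For instance, the compact set $\{x\in c_0:|x_n|\leq1/n\text{ for all }n\}$ has the SMP by Corollary~\ref{cor:classical}, but it does not absorb the splitting set of all vectors $(1,\pm1,\dots,\pm1,0,0,\dots)$. We do not know whether every convex subset of an Asplund space has the SMP, or whether $K$ has the SMP as soon as $K-K$ has interior points.
\end{remark}

\end{document}
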